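\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\PV}{${\rm P}_{\rm V}$}
\newcommand{\PVI}{${\rm P}_{\rm VI}$}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\noindent
{\bf Orthogonal Polynomials at a Singular Point and $N$-recurrences for averages
over $U(N)$ -- a short proof for the \PV\ $\tau$-function}

\vspace{5mm}

{\small
\begin{quote}
Forrester and Witte proved that the reflection coefficients of the weight
$(1+z)^{\mu}(1+1/z)^{\nu}e^{tz}$ on the unit circle obey a pair of first order
nonlinear recurrences. We give a short, self-contained proof of their theorem.
One integration by parts, applied to two test polynomials, gives two linear
relations between the values of the orthogonal polynomials at $z=-1$. Each
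recurrence is then the vanishing of a $2\times2$ determinant. No Painlev\'e theory,
ladder operator or Lax pair is used. Written in terms of ratios, the same two
linear relations are the discrete Painlev\'e IV system.
\end{quote}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Recurrences in $N$ for averages over the unitary group $U(N)$ have been reached
by several routes. Borodin \cite{Bo} used discrete Riemann--Hilbert problems, and
Adler and van Moerbeke \cite{AvM} the Toeplitz lattice. Forrester and Witte used
first Okamoto's $\tau$-function theory \cite{FW03} and then orthogonal polynomials
on the unit circle \cite{FW04}. For the average attached to the fifth Painlev\'e
system, the lowest order recurrences in \cite{FW04} were found by combining the
last two theories. Our purpose is to derive them directly from orthogonality.

Let $\mu,\nu,t\in\CC$ with $\Re(\mu+\nu)>-1$. For $z=e^{i\theta}$,
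$-\pi<\theta<\pi$, put
\begin{equation}\label{wgt}
  w(z)=(1+z)^{\mu}(1+1/z)^{\nu}e^{tz},\qquad
  w_k=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,w(z)z^{-k},
\end{equation}
with principal branches, and introduce the Toeplitz determinants
\begin{equation}\label{toep}
  I^{\epsilon}_n=\det\big(w_{j-k-\epsilon}\big)_{0\le j,k\le n-1},\qquad
  I^{\epsilon}_0=1\qquad(\epsilon=0,\pm1).
\end{equation}
The average in question is
$\tau^{\rm V}[N]=\langle\prod_{l=1}^N w(z_l)\rangle_{U(N)}=I^0_N$. As in
\cite{FW04} we assume that no $I^0_n$ vanishes, so that the reflection coefficients
\begin{equation}\label{refl}
  r_n=(-1)^n\frac{I^{1}_n}{I^0_n},\qquad \bar r_n=(-1)^n\frac{I^{-1}_n}{I^0_n}
\end{equation}
are defined. The bar does not denote complex conjugation. Theorem 4.1 of
\cite{FW04} asserts that for $N\ge1$
\begin{multline}\label{rec:a}
  (1-r_N\bar r_N)\big(tr_{N+1}+(N+\nu)r_N\big)\big(t\bar r_{N-1}+(N+\nu)\bar r_N\big)\\
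  =\big((N+\nu)r_N\bar r_N+\mu\big)\big(\nu-(N+\nu)r_N\bar r_N\big)
\end{multline}
and
\begin{multline}\label{rec:b}
  t^2r_N^2\bar r_{N-1}^2+t(\nu-\mu-t)r_N\bar r_{N-1}
  -(N+\nu)(N-1+\nu)\bar r_Nr_{N-1}\\
  -(N-1+\nu)tr_{N-1}\bar r_{N-1}-(N+\nu)tr_N\bar r_N-\mu\nu=0 .
\end{multline}

The proof in \cite{FW04} starts from the identification of $I^0_N$ as a
\PV\ $\tau$-function and from the recurrence scheme of \cite{FW03}. It then needs
the action of a further Schlesinger transformation on the Hamiltonian, the
$t$-derivatives of $r_N$ and $\bar r_N$, and a second order recurrence obtained by
Freud's method of integration by parts \cite{Fr}. The same authors later developed
a route which avoids Okamoto's theory \cite{FW06}, parallel to that of Magnus on
the line \cite{Ma95}. They applied it in \cite{FW05} to the \PVI\ weight, of which
(\ref{wgt}) is a confluent limit. There one constructs a $2\times2$ differential
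system in $z$ for the polynomials and their Cauchy transforms, and computes its
coefficients from expansions at $0$ and $\infty$. First order recurrences come from
the vanishing of the determinant of the residue matrix at a singular point
\cite[Prop.~3.2]{FW06}. Work on neighbouring weights likewise passes through a
differential relation for the polynomials, whether as ladder operators
\cite{IW,BC}, structure relations \cite{Ma00,BRS} or a Riemann--Hilbert problem
\cite{BFR}.

We take integration by parts from Freud, and the idea of a vanishing determinant
at the singular point from \cite{Ma95,FW06}. The simplification lies in the choice
of integrand. The pole of $w'/w$ at $z=-1$ is usually cancelled by inserting a
factor $1+z$. This raises the degree and brings in the subleading coefficients of
the polynomials, which must afterwards be eliminated. We cancel the pole instead
with a combination of two orthogonal polynomials that already vanishes at $z=-1$.
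Such combinations are classical, being the para-orthogonal polynomials of
\cite{JNT} when the weight is positive. With this choice only highest and lowest
coefficients survive the integration, and the rows of the determinants are
obtained at once, without a differential system.

Section 2 contains the facts about orthogonal polynomials that we need, with their
proofs. In Section 3 we derive the two linear relations and deduce (\ref{rec:a})
and (\ref{rec:b}). We then show that the discrete Painlev\'e scheme, which was an
input in \cite{FW04}, follows from the same relations.

\section{Orthogonal Polynomials on the Unit Circle}

The material of this section is classical \cite{Sz,Ba} and does not depend on the
form of $w$. For a polynomial $g$ write $g_j$ for its coefficient of $z^j$, and set
\[
  [g]_k=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,w(z)g(z)z^{-k}=\sum_j g_jw_{k-j}.
\]
For a product of polynomials we then have
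\begin{equation}\label{conv}
  [ug]_k=\sum_j g_j\,[u]_{k-j}.
\end{equation}

Since $I^0_n\ne0$, there is a unique monic $\Phi_n$ of degree $n$, and a unique
$\Phi^*_n$ of degree at most $n$ with $\Phi^*_n(0)=1$, such that
\begin{equation}\label{orth}
  [\Phi_n]_k=0\quad(0\le k\le n-1),\qquad [\Phi^*_n]_k=0\quad(1\le k\le n).
\end{equation}
By Cramer's rule
\begin{equation}\label{cramer}
  \Phi_n=z^n+\dots+r_n,\qquad \Phi^*_n=\bar r_nz^n+\dots+1,\qquad
  [\Phi_n]_n=[\Phi^*_n]_0=h_n:=\frac{I^0_{n+1}}{I^0_n}.
\end{equation}
These polynomials satisfy the Szeg\H{o} recurrences
\begin{equation}\label{szego}
  \Phi_{n+1}=z\Phi_n+r_{n+1}\Phi^*_n,\qquad
  \Phi^*_{n+1}=\Phi^*_n+\bar r_{n+1}z\Phi_n .
\end{equation}
Indeed, in each case the difference of the two sides is a combination of
$z,\dots,z^n$ annihilated by $[\,\cdot\,]_1,\dots,[\,\cdot\,]_n$, and so is zero
because $I^0_n\neq0$. Applying $[\,\cdot\,]_0$ and $[\,\cdot\,]_{n+1}$ to
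(\ref{szego}) gives
\begin{equation}\label{edge}
  [\Phi_n]_{-1}=-r_{n+1}h_n,\qquad [\Phi^*_n]_{n+1}=-\bar r_{n+1}h_n,\qquad
  h_{n+1}=v_{n+1}h_n,
\end{equation}
where $v_n:=1-r_n\bar r_n$. Thus $v_N=I^0_{N+1}I^0_{N-1}/(I^0_N)^2\ne0$ for $N\ge1$.

We shall work with the values
\[
  P_n:=\Phi_n(-1),\qquad Q_n:=\Phi^*_n(-1).
\]
By (\ref{szego}) they satisfy
\begin{equation}\label{step}
  P_N=r_NQ_{N-1}-P_{N-1},\qquad
  Q_N=Q_{N-1}-\bar r_NP_{N-1}=v_NQ_{N-1}+\bar r_NP_N .
\end{equation}
Hence the linear maps $(P_{N-1},Q_{N-1})\mapsto(P_N,Q_{N-1})\mapsto(P_N,Q_N)$ are
invertible. As $P_0=Q_0=1$, it follows that
\begin{equation}\label{nonzero}
  (P_{N-1},Q_{N-1})\ne(0,0),\qquad (P_N,Q_{N-1})\ne(0,0)\qquad(N\ge1).
\end{equation}

\section{The \PV\ System}

The weight (\ref{wgt}) now enters, through its logarithmic derivative
\begin{equation}\label{logder}
  \frac{zw'}{w}=\frac{\mu z-\nu}{1+z}+tz .
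\end{equation}

\begin{proposition}\label{linear}
For $N\ge1$,
\begin{align}
  NP_N+v_N\big((N+\nu)P_{N-1}+tr_{N+1}Q_{N-1}\big)&=0,\label{lin:a}\\
  (N+\nu)\bar r_NP_{N-1}+\mu Q_{N-1}-t\bar r_{N-1}P_N&=0.\label{lin:b}
\end{align}
\end{proposition}

\begin{proof}
Let $V$ be the space of polynomials $u$ of degree at most $N$ with $[u]_k=0$ for
$0<k<N$. By (\ref{conv}),
\begin{equation}\label{ends}
  [ug]_N=g_0[u]_N+g_N[u]_0\qquad(u\in V,\ \deg g\le N).
\end{equation}
The space $V$ contains $\Phi_N$ and $\Phi^*_{N-1}$, and therefore also
\[
  f:=Q_{N-1}\Phi_N-P_N\Phi^*_{N-1}.
\]
By construction $f(-1)=0$. From (\ref{orth}), (\ref{cramer}) and (\ref{step}) we
read off $f_0=P_{N-1}$, $f_N=Q_{N-1}$ and $[f]_0=-h_{N-1}P_N$. Consequently
\[
  g:=zf'-Nf+(\mu z-\nu)\frac{f}{1+z}
\]
is a polynomial of degree at most $N$, with $g_0=-(N+\nu)P_{N-1}$ and
$g_N=\mu Q_{N-1}$.

Let $u\in V$. By (\ref{logder}),
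\[
  \frac1i\frac{d}{d\theta}\big(z^{-N}ufw\big)=z^{-N}\big(zu'f+ug+tzuf\big)w .
\]
The right side is integrable, and $fw\to0$ as $\theta\to\pm\pi$ because $f(-1)=0$
and $\Re(\mu+\nu)>-1$. Integration therefore gives
\begin{equation}\label{ibp}
  [zu'f]_N+[ug]_N+t[uf]_{N-1}=0 .
\end{equation}
Apply (\ref{ends}) to the first term using $f\in V$, and to the second using
$u\in V$. The result is
\begin{equation}\label{master}
  -Nu_Nh_{N-1}P_N-(N+\nu)P_{N-1}[u]_N+\mu Q_{N-1}[u]_0+t[uf]_{N-1}=0 .
\end{equation}
We evaluate this for two choices of $u$, by means of (\ref{conv})--(\ref{edge}).

For $u=\Phi_N$ we have $u_N=1$, $[u]_N=v_Nh_{N-1}$, $[u]_0=0$ and
\[
  [uf]_{N-1}=f_N[\Phi_N]_{-1}=-r_{N+1}v_Nh_{N-1}Q_{N-1}.
\]
Dividing (\ref{master}) by $-h_{N-1}$ gives (\ref{lin:a}).

For $u=\Phi^*_{N-1}$ we have $u_N=0$, $[u]_N=-\bar r_Nh_{N-1}$, $[u]_0=h_{N-1}$ and
\[
  [uf]_{N-1}=u_{N-1}[f]_0=-\bar r_{N-1}h_{N-1}P_N .
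\]
Dividing (\ref{master}) by $h_{N-1}$ gives (\ref{lin:b}).
\end{proof}

It remains to eliminate the $P$'s and $Q$'s. Put
\[
  a_N:=tr_{N+1}+(N+\nu)r_N,\qquad b_N:=t\bar r_{N-1}+(N+\nu)\bar r_N .
\]

\begin{theorem}[{\cite[Theorem 4.1]{FW04}}]\label{main}
Let $\mu,\nu,t\in\CC$ with $\Re(\mu+\nu)>-1$, and suppose $I^0_n\ne0$ for all $n$.
Then for every $N\ge1$
\begin{align}
  v_Na_Nb_N&=\big((N+\nu)r_N\bar r_N+\mu\big)\big(\nu-(N+\nu)r_N\bar r_N\big),
  \label{det:a}\\
  a_{N-1}b_N&=\big(tr_N\bar r_{N-1}+\nu\big)\big(tr_N\bar r_{N-1}-\mu\big).
  \label{det:b}
\end{align}
The first equation is (\ref{rec:a}), and the second, multiplied out, is (\ref{rec:b}).
\end{theorem}

\begin{proof}
Substituting $P_{N-1}=r_NQ_{N-1}-P_N$ in (\ref{lin:a}) and (\ref{lin:b}) gives
\begin{align}
  v_Na_N\,Q_{N-1}&=\big(\nu-(N+\nu)r_N\bar r_N\big)P_N,\label{row:a}\\
  b_N\,P_N&=\big((N+\nu)r_N\bar r_N+\mu\big)Q_{N-1}.\label{row:b}
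\end{align}
By (\ref{nonzero}) this homogeneous system has the non-zero solution
$(P_N,Q_{N-1})$. Its determinant therefore vanishes, which is (\ref{det:a}).

Using (\ref{step}) again, substitute $v_NQ_{N-1}=Q_N-\bar r_NP_N$ in (\ref{row:a})
and $P_N=r_NQ_{N-1}-P_{N-1}$ in (\ref{row:b}). They become
\begin{align}
  a_N\,Q_N&=\big(tr_{N+1}\bar r_N+\nu\big)P_N,\label{row:c}\\
  b_N\,P_{N-1}&=\big(tr_N\bar r_{N-1}-\mu\big)Q_{N-1}.\label{row:d}
\end{align}
Equation (\ref{row:c}) also holds for $N=0$, where both sides equal $tr_1+\nu$.
So (\ref{row:c}) at $N-1$ and (\ref{row:d}) form a homogeneous system with the
non-zero solution $(P_{N-1},Q_{N-1})$. Its determinant vanishes, which is
(\ref{det:b}).
\end{proof}

Proposition \ref{linear} also contains the discrete Painlev\'e IV system, which in
Sakai's classification \cite{Sa} belongs to the degeneration
$D^{(1)}_5\to E^{(1)}_6$. The recurrences and initial values below are those
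obtained from Okamoto's theory in \cite{FW03} and restated in
\cite[Prop.~4.2]{FW04}.

\begin{proposition}\label{dP}
Suppose in addition that $\bar r_nP_nQ_n\ne0$ for all $n$, and define
\begin{equation}\label{xy}
  y_N=\frac{Q_N}{\bar r_NP_N},\qquad
  x_N=\half\mu+\frac{t}{y_N}-tr_{N+1}\bar r_N .
\end{equation}
Then $y_0=1$, $x_0=t+\half\mu+t\frac{d}{dt}\log w_0$, and
\begin{align}
  y_Ny_{N+1}\big(x_N^2-\tfrac14\mu^2\big)&=t\big(x_N+N+1+\nu+\half\mu\big)
  &&(N\ge0),\label{dP:a}\\
  x_N+x_{N-1}&=\frac{t}{y_N}-\frac{N}{1-y_N}&&(N\ge1).\label{dP:b}
\end{align}
Moreover, for $N\ge1$,
\begin{equation}\label{dP:c}
  (N+\nu)\frac{\tau^{\rm V}[N+1]\,\tau^{\rm V}[N-1]}{(\tau^{\rm V}[N])^2}
  =\Big(x_N-\frac{t}{y_N}-\nu-\half\mu\Big)\Big(\frac1{y_N}-1\Big)+N .
\end{equation}
\end{proposition}

\begin{proof}
The initial values follow from $r_1=-w_{-1}/w_0$ and $dw_0/dt=w_{-1}$. Using first
(\ref{step}), and then (\ref{lin:b}) at $N+1$, we find
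\begin{equation}\label{xpm}
  x_N-\half\mu=-t\bar r_N\frac{P_{N+1}}{Q_N},\qquad
  x_N+\half\mu=-(N+1+\nu)\bar r_{N+1}\frac{P_N}{Q_N}.
\end{equation}
Since $Q_{N+1}=Q_N-\bar r_{N+1}P_N$, both sides of (\ref{dP:a}) equal
$t(N+1+\nu)Q_{N+1}/Q_N$. Next take $x_N$ from (\ref{xy}) and $x_{N-1}$ from the
second formula in (\ref{xpm}). By (\ref{lin:a}) and (\ref{step}),
\[
  x_N+x_{N-1}-\frac{t}{y_N}
  =-\bar r_N\frac{tr_{N+1}Q_{N-1}+(N+\nu)P_{N-1}}{Q_{N-1}}
  =\frac{N\bar r_NP_N}{v_NQ_{N-1}}=\frac{N}{y_N-1},
\]
which is (\ref{dP:b}). Finally, (\ref{row:c}) reads
\begin{equation}\label{yr}
  \bar r_Na_N\,y_N=tr_{N+1}\bar r_N+\nu ,
\end{equation}
so the right side of (\ref{dP:c}) is
$tr_{N+1}\bar r_N+\nu-\bar r_Na_N+N=(N+\nu)v_N$, as required.
\end{proof}

Equation (\ref{yr}) and the formula for $x_N$ in (\ref{xy}) are the change of
variables found in \cite[Prop.~4.3]{FW04}.

\section{Concluding Remarks}

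The weight was used only to obtain (\ref{ibp}). The Laurent polynomial $z^{-N}uf$
is a linear combination of the functions $(1+z)z^{-k}$, so (\ref{ibp}) is a linear
combination of the relations
\begin{equation}\label{mom}
  (k+\nu)w_k=(\mu+t+1-k)w_{k-1}+tw_{k-2}\qquad(k\in\ZZ).
\end{equation}
Theorem \ref{main} therefore holds, with the same proof, for arbitrary complex
$\mu,\nu,t$ and any solution $\{w_k\}$ of (\ref{mom}) whose determinants $I^0_n$ are
non-zero. This covers the analytic continuation of (\ref{wgt}) beyond
$\Re(\mu+\nu)>-1$. For a given $N$ only the determinants with $n\le N+1$ are needed.

In the language of \cite{FW06}, relations of the kind in Proposition \ref{linear}
express that the residue matrix of the differential system at a singular point
annihilates the vector of polynomial values there. The argument above shows that,
for the weight (\ref{wgt}), these relations can be written down without
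constructing the system, and that they suffice for both recurrences.

\end{document}
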